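# Persistence and global stability for an $n$-dimensional Nicholson system: a short proof

Claude

*Autonomous unpublished manuscript*

*Suggested running head: Nicholson systems and invariant boxes*

### Abstract

We give a short, self-contained proof of the theorem of Faria and Röst on the delay-independent global asymptotic stability of the positive equilibrium of a Nicholson system with patch structure. The same argument proves the existence and uniqueness of this equilibrium, and the threshold between extinction and uniform persistence. Solutions are compared with the greatest non-negative equilibrium $x^*$. The population dies out on the patches where $x^*$ vanishes and persists uniformly on the others, and $x^*$ is globally asymptotically stable if none of its components exceeds 2. The differential equation enters through one elementary lemma, and reducible community matrices need no separate treatment.

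## 1. Introduction

A population spread over several patches is shaped by migration and by delayed reproduction. Migration is a cooperative process, but a birth rate that declines at high density is not, so the resulting models are in general not monotone. A basic example, built on the blowflies equation of Gurney et al. [9], is the system

$$x_i'(t)=-d_ix_i(t)+\sum_{j=1}^n a_{ij}x_j(t)+\sum_{k=1}^m\beta_{ik}\,h\big(x_i(t-\tau_{ik})\big),\qquad i=1,\dots,n,\tag{1.1}$$

where $h(x)=xe^{-x}$, $a_{ij}\ge0$, $a_{ii}=0$, $\beta_{ik}\ge0$, $\tau_{ik}>0$ and

$$\beta_i:=\sum_{k=1}^m\beta_{ik}>0,\qquad d_i>\sum_{j=1}^n a_{ji},\qquad i=1,\dots,n.\tag{1.2}$$

Here $a_{ij}$ is the rate of migration from patch $j$ to patch $i$, and (1.2) says that every patch has births and a positive mortality. We put $A=[a_{ij}]$, $B=\operatorname{diag}(\beta_i)$ and $D=\operatorname{diag}(d_i)$. The **community matrix** is $M=A+B-D$, and $s(M)$ denotes the largest real part of its eigenvalues.

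Faria and Röst [7] proved that (1.1) has a unique positive equilibrium $x^*$ if $Mc>0$ for some vector $c>0$. Their main theorem [7, Theorems 5.1 and 5.2] states that $x^*$ is globally asymptotically stable, for all delays, when its components are at most 2. This is the case in particular if

$$1<\gamma_i\le e^2,\qquad\text{where}\quad \gamma_i:=\frac{\beta_i}{d_i-\sum_{j}a_{ij}},\qquad i=1,\dots,n.\tag{1.3}$$

They also showed that the sign of $s(M)$ decides between extinction and uniform persistence of the total population. Our purpose is to prove all these statements by one short argument.

The stability proof in [7] rests on Hofbauer's index theorem, monotone flows, and an induction over the irreducible blocks of $M$. It also imports persistence, local stability and a scalar inequality from [4]. The threshold theorem uses in addition a Lyapunov functional and abstract persistence theory. Later papers treat more general models. Faria, Obaya and Sanz [6] obtain extinction and permanence by comparison with auxiliary cooperative delay systems. Faria [5] combines that permanence result with Schauder's theorem to study periodic systems, and recovers the attractivity of the positive equilibrium. See also [2] for variable delays and [14] for persistence in the almost periodic case.

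The proof below uses none of these tools. We show that solutions approach a box whose faces are reached by an explicit map $F:\mathbb R^n_+\to\mathbb R^n_+$. Comparing this box with multiples of the greatest fixed point of $F$ then takes a few lines for each conclusion. The approach to the box is uniform, so stability follows without a linearization. Since the greatest fixed point may have zero components, the global stability of $0$ and that of the positive equilibrium become two cases of one theorem.

Several ingredients are known. Controlling a delay equation by intervals invariant under a map goes back to [11, 13]. For systems, the closest methods are the contracting rectangles of [15, Chapter 5] and the strong attractors of Liz and Ruiz-Herrera [12], developed further in [1, 3]. Lemma 2.1 is a variant of these that does not require a sequence of strictly nested boxes to be constructed. The equilibrium is found by Perron's method of the greatest subsolution, and its uniqueness by the usual ratio argument for sublinear maps. The weighted distance $\max_i|x_i/x_i^*-1|$ comes from [7], and the inequality of Lemma 5.1 from [4]; we prove the latter in full. What we add is the organization around the greatest equilibrium, and the simplification that results.

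We now fix notation. Inequalities between vectors are componentwise, $x>0$ means that all components are positive, and $|\cdot|$ is the maximum norm. A **box** is a set $[v,u]=\prod_i[v_i,u_i]\subset\mathbb R^n_+$. For $\tau=\max\tau_{ik}$, let $C^+=C([-\tau,0];\mathbb R^n_+)$ with the supremum norm, let $C_0^+=\{\varphi\in C^+:\varphi(0)>0\}$, and write $x_t(\theta)=x(t+\theta)$.

**Definition 1.1.** An equilibrium is **globally asymptotically stable (GAS) in** $X\subset C^+$ if it is stable under perturbations in $C^+$ and attracts every solution with initial condition in $X$. The population **persists uniformly on patch** $i$ if there is $\eta>0$ such that $\liminf_{t\to\infty}x_i(t)\ge\eta$ for every initial condition in $C_0^+$. System (1.1) is **permanent** if this holds on every patch and all these solutions share an eventual upper bound.

Apart from Picard iteration and Gronwall's inequality, we quote one result, the Collatz–Wielandt formula. For a matrix $M$ with non-negative off-diagonal entries, reducible or not,

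$$s(M)=\max_{c\ge0,\ c\ne0}\ \min_{i:\,c_i>0}\frac{(Mc)_i}{c_i}.\tag{1.4}$$

This is [10, Corollary 8.3.3] applied to $M+\kappa I$ with $\kappa$ large. It serves only to express our criteria in terms of $s(M)$.

Section 2 contains the lemma on boxes and the boundedness of solutions. The equilibrium is constructed in Section 3. Extinction and persistence are treated in Section 4, and global stability in Section 5.

## 2. Invariant boxes, boundedness of solutions

The equilibria of (1.1) are the fixed points of the map $F:\mathbb R^n_+\to\mathbb R^n_+$ given by

$$F_i(x)=\frac1{d_i}\Big(\sum_{j=1}^na_{ij}x_j+\beta_ih(x_i)\Big).$$

The next lemma reduces the asymptotic behavior of solutions to the study of $F$.

**Lemma 2.1.** *Let $Q$ be a box with $F(Q)\subset Q$. Every solution whose initial condition takes values in $Q$ stays in $Q$ for all $t\ge0$. Moreover, there is a box $R=[v,u]\subset Q$, called the limit box of $Q$, such that:*

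*(i) $\operatorname{dist}(x(t),R)\to0$ as $t\to\infty$, uniformly over all these solutions;*

*(ii) for each $i$, both $v_i$ and $u_i$ belong to $F_i(R)$.*

*Proof.* Write (1.1) as $x_i'=d_i\big(G_i(x_t)-x_i\big)$, where

$$G_i(\varphi)=\frac1{d_i}\Big(\sum_ja_{ij}\varphi_j(0)+\sum_k\beta_{ik}h(\varphi_i(-\tau_{ik}))\Big).$$

If $\varphi$ takes values in a box $K$, then $G_i(\varphi)\in F_i(K)$. Indeed, by the intermediate value theorem the last sum equals $\beta_ih(\xi_i)$ for some $\xi_i$ in the $i$th side of $K$. Taking $\xi_j=\varphi_j(0)$ for $j\ne i$, and recalling that $a_{ii}=0$, we get $G_i(\varphi)=F_i(\xi)$.

For $t\ge s\ge0$, the equation reads

$$x_i(t)=e^{-d_i(t-s)}x_i(s)+\int_s^td_ie^{-d_i(t-\sigma)}G_i(x_\sigma)\,d\sigma.\tag{2.1}$$

The right-hand side is a convex combination of $x_i(s)$ and values of $G_i$. Hence the Picard iterates of (2.1) with $s=0$, started from the constant extension of the initial condition, take values in $Q$. They converge to the solution on every compact interval, because $G$ is Lipschitz on $C^+$. This proves the first assertion.

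Let $R^T$ be the smallest box containing $x(t)$ for all these solutions and all $t\ge T$. As $T\to\infty$, the boxes $R^T$ decrease to a box $R=[v,u]$, which satisfies (i).

Now fix $T$ and take $s=T+\tau$ in (2.1). All the values $G_i(x_\sigma)$ lie in the compact interval $F_i(R^T)$, so

$$\operatorname{dist}\big(x_i(t),F_i(R^T)\big)\le e^{-d_i(t-s)}\operatorname{diam}Q,\qquad t\ge s.$$

Therefore $v_i,u_i\in F_i(R^T)$ for every $T$. Choosing preimages in $R^T$ and passing to convergent subsequences as $T\to\infty$, we obtain (ii). ∎

By (1.2), the column sums of $AD^{-1}$ are less than 1, so $(D-A)^{-1}=D^{-1}\sum_{k\ge0}(AD^{-1})^k$ has non-negative entries. Define

$$q=e^{-1}(D-A)^{-1}(\beta_1,\dots,\beta_n)^T.$$

Then $d_iq_i=(Aq)_i+e^{-1}\beta_i$, and in particular $q>0$. Since $h\le e^{-1}$, we have

$$d_iF_i(\xi)\le(Ay)_i+e^{-1}\beta_i\qquad\text{for }0\le\xi\le y.\tag{2.2}$$

Taking $y=Lq$ gives

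$$F([0,Lq])\subset[0,Lq]\qquad\text{for }L\ge1.\tag{2.3}$$

**Theorem 2.1.** *Every limit box lies in $[0,q]$. Every solution with initial condition in $C^+$ is defined and non-negative for all $t\ge0$, and satisfies $\limsup_{t\to\infty}x_i(t)\le q_i$ for all $i$.*

*Proof.* For a limit box $[v,u]$, Lemma 2.1(ii) and (2.2) give $(D-A)u\le(D-A)q$, hence $u\le q$. The second assertion follows from (2.3) and Lemma 2.1, since every $\varphi\in C^+$ takes values in some $[0,Lq]$. ∎

## 3. Existence of a positive equilibrium

We first construct an equilibrium that may vanish on some patches, and then read its support from $M$.

**Definition 3.1.** A vector $c\ge0$ is a **growth vector** if $(Mc)_i>0$ whenever $c_i>0$.

**Theorem 3.1.** *System (1.1) has a greatest non-negative equilibrium $x^*$, and $x^*\le q$. It is a growth vector, and every growth vector vanishes outside the set $P:=\{i:x_i^*>0\}$.*

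*Proof.* The set $S=\{x\ge0:x\le F(x)\}$ is closed and contains all non-negative equilibria, including $0$. By (2.2), each $x\in S$ satisfies $(D-A)x\le(D-A)q$, so $S\subset[0,q]$. Put $x_i^*=\max_{x\in S}x_i$.

Observe that $F_i$ is non-decreasing in $x_j$ for $j\ne i$. If $x\in S$ attains the $i$th maximum, then $x_i^*=x_i\le F_i(x)\le F_i(x^*)$. Thus $x^*\in S$. If $x_i^*<F_i(x^*)$ for some $i$, a small increase of the $i$th component would keep the vector in $S$, against the definition of $x_i^*$. Hence $F(x^*)=x^*$.

The identity $(Mx^*)_i=\beta_i\big(x_i^*-h(x_i^*)\big)$ shows that $x^*$ is a growth vector. For any growth vector $c$ and small $\varepsilon>0$,

$$d_i\big(F_i(\varepsilon c)-\varepsilon c_i\big)=\varepsilon(Mc)_i+O(\varepsilon^2)>0\qquad\text{if }c_i>0,$$

while $F_i(\varepsilon c)\ge0=\varepsilon c_i$ if $c_i=0$. So $\varepsilon c\in S$, and $\varepsilon c\le x^*$. ∎

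From now on, $x^*$ and $P$ are as in Theorem 3.1. The following estimate gives both uniqueness and persistence.

**Lemma 3.1.** *Let $\lambda>0$, $\xi\ge\lambda x^*$ and $i\in P$. If $\xi_i<x_i^*$ or $\lambda\le e^{-\xi_i}$, then $F_i(\xi)>\lambda x_i^*$.*

*Proof.* If $\xi_i<x_i^*$, then $h(\xi_i)\ge\lambda x_i^*e^{-\xi_i}>\lambda h(x_i^*)$. Otherwise $\xi_i\ge x_i^*$ and $e^{-\xi_i}\ge\lambda$, so $h(\xi_i)\ge\lambda x_i^*>\lambda h(x_i^*)$. In both cases $F_i(\xi)>\lambda F_i(x^*)=\lambda x_i^*$. ∎

**Theorem 3.2.** *(i) $x^*\ne0$ if and only if $s(M)>0$.*

*(ii) $x^*>0$ if and only if $Mc>0$ for some $c>0$. In this case $x^*$ is the only positive equilibrium.*

*(iii) If $A$ is irreducible, then either $x^*=0$ or $x^*>0$.*

*Proof.* By Theorem 3.1, $x^*\neq0$ exactly when there is a non-zero growth vector, and $x^*>0$ exactly when there is a positive one. With (1.4), this gives the equivalences in (i) and (ii).

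Let $y\le x^*$ be a positive equilibrium, and choose $i$ with $\lambda:=\min_jy_j/x_j^*=y_i/x_i^*$. If $\lambda<1$, Lemma 3.1 gives $y_i=F_i(y)>\lambda x_i^*=y_i$, which is absurd. Thus $y=x^*$.

Finally, for $i\notin P$ the equation $F_i(x^*)=0$ forces $a_{ij}=0$ for all $j\in P$. So $A$ is reducible unless $P$ is empty or contains every index. ∎

## 4. Extinction, persistence, permanence

Consider the set of initial conditions

$$C_P^+=\{\varphi\in C^+:\varphi_i(0)>0\text{ for all }i\in P\}.$$

It equals $C^+$ when $x^*=0$, and $C_0^+$ when $x^*>0$. We work with the boxes

$$Q_L=\big[e^{-L|q|}x^*,\,Lq\big],\qquad L\ge1.$$

**Lemma 4.1.** *We have $F(Q_L)\subset Q_L$. Every solution with initial condition $\varphi\in C_P^+$ lies in some $Q_L$ for all $t\ge0$.*

*Proof.* The upper bound on $F(Q_L)$ is (2.3). The lower bound is trivial for $i\notin P$. For $i\in P$ it follows from Lemma 3.1 with $\lambda=e^{-L|q|}$, since $\xi_i\le L|q|$ on $Q_L$.

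By (2.1), $x_i(t)\ge e^{-d_it}\varphi_i(0)>0$ for $i\in P$ and $t\ge0$. So $x([0,\tau])\subset Q_L$ for large $L$, and Lemma 2.1 applies with initial condition $x_\tau$. ∎

**Theorem 4.1.** *The limit box $R=[v,u]$ of $Q_L$ satisfies $u_i=0$ for $i\notin P$, and $v\ge e^{-|q|}x^*$. Consequently, for every solution with initial condition in $C_P^+$,*

$$\lim_{t\to\infty}x_i(t)=0\quad(i\notin P),\qquad e^{-|q|}x_i^*\le\liminf_{t\to\infty}x_i(t)\le\limsup_{t\to\infty}x_i(t)\le q_i\quad(i\in P).$$

*Proof.* Suppose that $u_i>0$, and write $u_i=F_i(\xi)$ with $\xi\in R$. Since $h<u_i$ on $[0,u_i]$, we get $d_iu_i<(Au)_i+\beta_iu_i$. Thus $u$ is a growth vector, and it vanishes outside $P$ by Theorem 3.1.

If $P\ne\emptyset$, choose $i\in P$ with $\lambda:=\min_{j\in P}v_j/x_j^*=v_i/x_i^*$. Note that $\lambda>0$, because $R\subset Q_L$. Write $\lambda x_i^*=v_i=F_i(\xi)$ with $\xi\in R$, so that $\lambda x^*\le\xi\le q$ by Theorem 2.1. The conclusion of Lemma 3.1 fails for this $\xi$, hence $\lambda>e^{-\xi_i}\ge e^{-|q|}$.

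The assertions about solutions now follow from Lemma 4.1, Lemma 2.1(i) and Theorem 2.1. ∎

Theorems 3.2 and 4.1 together give the threshold and permanence results of [7].

**Theorem 4.2.** *If $s(M)\le0$, all solutions with initial conditions in $C^+$ tend to $0$. If $s(M)>0$, the population persists uniformly on at least one patch, and hence so does the total population. System (1.1) is permanent if and only if $Mc>0$ for some $c>0$. For irreducible $A$, this condition is equivalent to $s(M)>0$.*

**Remark 4.1.** The explicit bounds of [7, Theorem 2.4] can also be read from the limit box. Suppose that $1<e^a\le\gamma_i\le e^b$ for all $i$. Then $M(1,\dots,1)^T>0$, so $v>0$. At the largest component of $u$, Lemma 2.1(ii) gives $u_i\le\gamma_ie^{-1}\le e^{b-1}$. At the smallest component of $v$, since $h$ is unimodal, it gives $v_i\ge e^a\min\{h(v_i),h(e^{b-1})\}$. Hence $v_i\ge\min\{a,\exp(a+b-1-e^{b-1})\}$.

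## 5. Global asymptotic stability

The number 2 comes from the following inequality of [4]. It says that the distance to the positive fixed point is a Lyapunov function for the Ricker map (cf. [8]).

**Lemma 5.1.** *If $0<a\le2$, $y>0$ and $y\ne a$, then $|h(y)-h(a)|<e^{-a}|y-a|$.*

*Proof.* Put $s=y-a$ and $\mu=(1-e^{-s})/s=\int_0^1e^{-s\theta}\,d\theta$. Strict convexity of the integrand gives $0<\mu<(1+e^{-s})/2$. Moreover,

$$e^a\,\frac{h(y)-h(a)}{y-a}=1-y\mu=e^{-s}-a\mu.$$

The middle expression is less than $1$, and the last is at least $e^{-s}-2\mu>-1$. ∎

**Theorem 5.1.** *If $x_i^*\le2$ for all $i$, then $x^*$ is GAS in $C_P^+$.*

*Proof.* Let $R=[v,u]$ be the limit box of $Q_L$. We claim that $R=\{x^*\}$. For $j\notin P$ we have $v_j=u_j=x_j^*=0$ by Theorem 4.1, so there is a least $r\ge0$ such that

$$|\xi_j-x_j^*|\le rx_j^*\qquad\text{for all }\xi\in R\text{ and all }j.$$

Suppose that $r>0$. Then for some $i\in P$, one of $v_i,u_i$ is at distance $rx_i^*$ from $x_i^*$. By Lemma 2.1(ii), this endpoint equals $F_i(\xi)$ for some $\xi\in R$, and $\xi_i>0$ because $R\subset Q_L$. Lemma 5.1 yields $|h(\xi_i)-h(x_i^*)|<rh(x_i^*)$, an inequality that also holds if $\xi_i=x_i^*$. Therefore

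$$d_irx_i^*=d_i\,|F_i(\xi)-F_i(x^*)|<r\Big(\sum_ja_{ij}x_j^*+\beta_ih(x_i^*)\Big)=d_irx_i^*.$$

This contradiction proves the claim. By Lemmas 2.1(i) and 4.1, $x^*$ attracts every solution with initial condition in $C_P^+$.

For stability, note that $Q_2$ is a neighborhood of $x^*$ in $\mathbb R^n_+$. Given $\varepsilon>0$, Lemma 2.1(i) provides $T$ such that $|x(t)-x^*|<\varepsilon$ for all $t\ge T$ and all initial conditions $\varphi$ with values in $Q_2$. On $[0,T]$, Gronwall's inequality gives $|x(t)-x^*|\le e^{\ell T}\|\varphi-x^*\|$, where $\ell$ is a Lipschitz constant on $C^+$ for the right-hand side of (1.1). This is less than $\varepsilon$ when $\varphi$ is close enough to $x^*$. ∎

The stability theorems of Faria and Röst are the two extreme cases $x^*=0$ and $x^*>0$.

**Theorem 5.2** ([7, Theorems 3.1, 5.1 and 5.2]). *For any choice of the delays:*

*(i) if $s(M)\le0$, then $0$ is GAS in $C^+$;*

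*(ii) if $Mc>0$ for some $c>0$, there is a unique positive equilibrium, and it is GAS in $C_0^+$ provided that its components are at most 2;*

*(iii) if (1.3) holds, there is a unique positive equilibrium, and it is GAS in $C_0^+$.*

*Proof.* Parts (i) and (ii) follow from Theorems 3.2 and 5.1. Under (1.3) we have $\beta_i>d_i-\sum_ja_{ij}>0$, so $Mc>0$ for $c=(1,\dots,1)^T$. If $x_i^*$ is the largest component of $x^*$, then

$$\beta_ix_i^*e^{-x_i^*}=d_ix_i^*-\sum_ja_{ij}x_j^*\ge\Big(d_i-\sum_ja_{ij}\Big)x_i^*.$$

Hence $e^{x_i^*}\le\gamma_i\le e^2$, and (ii) applies. ∎

**Remark 5.1.** The second condition in (1.2) was used only to ensure that $(D-A)^{-1}$ exists and is non-negative. All the results therefore hold whenever $D-A$ is a non-singular M-matrix. Two side results of [7] are not needed here and are not reproved: the stability of the undelayed system without a bound on $x^*$, and the example of instability for large delays.

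**Example 5.1.** Theorem 5.1 also applies between the two extreme cases. Take $n=2$, $a_{12}=0$, $0<a_{21}<d_1$, $\beta_1\le d_1$ and $1<\beta_2/d_2\le e^2$. There is no positive equilibrium and $s(M)>0$, so Theorem 5.2 gives no information. The greatest equilibrium is $x^*=(0,\log(\beta_2/d_2))$. By Theorem 5.1, it is stable and attracts every non-negative solution with $x_2(0)>0$, whatever the delays.
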